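\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Excitation function of elastic $pp$ and $p\bar p$ scattering\\ from an analytically extended Bialas--Bzdak model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real extended Bialas--Bzdak (ReBB) model is unitary at each fitted energy, but its energy dependence is an empirical extrapolation that is not constrained by analyticity or crossing. We prove that these two principles determine the energy dependence. Given the shape parameters $\alpha(s)$ of $pp$ and $\bar\alpha(s)$ of $p\bar p$ scattering, any shadow profile at a single energy extends to exactly one analytic, crossing symmetric and unitary ReBB amplitude. The radii therefore need no extrapolation parameters. We also give a closed form that has these three properties exactly and reproduces the input fit exactly, and we bound its distance from the exact solution. For constant shape parameters the shadow profile saturates logistically, at the rate $2(\alpha+\bar\alpha)/\pi$ in $\ln s$. Two-sided bounds on the total cross-section follow from 7~TeV input alone and agree with the measurements at 2.76, 8 and 13~TeV. The asymptotic behavior is derived for Gaussian, exponential and L\'evy profiles.
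\end{abstract}

\section{Introduction}

Bialas and Bzdak (BB) described elastic $pp$ scattering by treating the proton as a quark--diquark system with a purely imaginary amplitude~\cite{BB}. Nemes, Cs\"org\H{o} and Csan\'ad added a real part in a unitary way, taking the phase of the $S$-matrix to be $\alpha$ times the inelastic probability~\cite{NCC}. They fitted this ReBB model at five energies and extrapolated its three radii and $\alpha$ linearly in $\ln s$, with eight parameters.

Cs\"org\H{o} and Szanyi extended the analysis to $p\bar p$ collisions, with ten parameters~\cite{CS,SC}. They found common radii but different values of $\alpha$ in the two reactions, and interpreted the difference as Odderon exchange. Their model describes the dip region from 0.546 to 8~TeV, but not the 13~TeV data. A L\'evy generalization of the profile was formulated subsequently~\cite{Levy}.

In these versions the phase and the energy dependence are chosen independently, although analyticity relates them. It has not been known whether the ReBB phase is compatible with analyticity at all. We show that it is, and that the compatibility condition fixes the excitation function. The result holds for any input profile, so it covers all the versions above.

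Several other works are close to ours. Logistic equations for the elastic profile were proposed by Brogueira and Dias de Deus~\cite{BD}. Kakkad, Kohara and Kotko treated the energy dependence as an initial value problem~\cite{KKK}. Kohara solved a complex logistic equation with two fitted evolution constants, and recently added an Odderon sector, without a general proof of unitarity~\cite{Kohara}. In those works the evolution equation is a dynamical input. Here it is deduced from the phase of the amplitude and proved to be unique.

The functional form at which we arrive is the $\gamma=1/2$ case of a unitarization formula of Cudell, Predazzi and Selyugin~\cite{CPS}, who considered $\gamma\ge1$. Real parts have also been derived from crossing together with a scaling hypothesis~\cite{scaling}, which we do not assume. Li has pointed out that the common prescription of a complex Regge slope violates $|S|\le1$ at large impact parameters~\cite{Li}; the amplitudes constructed here satisfy this bound everywhere.

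Recovering a phase from a known inelasticity is classical~\cite{Froissart}, but in our problem both are unknown. We use the Omn\`es--Muskhelishvili function~\cite{Omnes}, together with comparison and fixed point arguments of the kind used for nonlinear Riemann--Hilbert problems~\cite{Wegert}.

Section~\ref{s:model} defines the model and states the two main results, which are proved in Section~\ref{s:method}. Section~\ref{s:disc} discusses saturation and the difference between $pp$ and $p\bar p$ scattering. Section~\ref{s:extra} treats LHC and asymptotic energies. No new fit is performed: the numbers quoted are published values or hand evaluations of the displayed formulas.

\section{The analytically extended Bialas--Bzdak model}
\label{s:model}

\subsection{Unitarity, analyticity and crossing in elastic $pp$ scattering}

At impact parameter $b$ we write $S(s,b)=e^{-\Omega(s,b)}$. The shadow profile, or inelastic probability, is $\sigma=1-|S|^2$, and unitarity is the condition $|S|\le1$. With $t=-q^2$,
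\begin{equation}
T(s,t)=i\int d^2b\,e^{i\vec q\cdot\vec b}\,[1-S(s,b)],\qquad
\frac{d\sigma_{el}}{dt}=\frac{|T|^2}{4\pi},
\end{equation}
and $\sigma_{tot}=2\,\im T(s,0)$, $\rho=\re T(s,0)/\im T(s,0)$.

We use the usual high energy idealization, in which thresholds, spin and the Coulomb interaction are neglected and $u=-s$. At fixed $b$, $S$ is then taken to be analytic and bounded for $\im s>0$. The invariant amplitude is proportional to $sT$, so crossing reads
\begin{equation}
S^{pp}(s,b)=S(s+i0,b),\qquad S^{p\bar p}(s,b)=S(-s+i0,b)^*,\qquad s>0 .
\label{cross}
\end{equation}

\subsection{The Bialas--Bzdak model with an analytic amplitude}

The ReBB amplitude is $S^{pp}=e^{i\alpha\sigma}\sqrt{1-\sigma}$, and $S^{p\bar p}$ has the same form with $\bar\alpha$. Put $a(s)=\alpha(s)$ for $s>0$ and $a(s)=-\bar\alpha(-s)$ for $s<0$. By Eq.~(\ref{cross}), both reactions are described by one boundary condition,
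\begin{equation}
S(s)=e^{ia(s)\sigma(s)}\sqrt{1-\sigma(s)},\qquad 0\le\sigma(s)<1,\qquad s\in\mathbb R\setminus\{0\}.
\label{law}
\end{equation}
We call $S$ \emph{admissible} if it is analytic and bounded for $\im s>0$ and extends continuously to real $s\ne0$, with locally H\"older continuous values that obey Eq.~(\ref{law}).

For a function $f$ on $\mathbb R\setminus\{0\}$ define
\begin{equation}
\|f\|=\sup|f|,\qquad [f]=\sup_{ss'>0}\frac{|f(s)-f(s')|}{|\ln(s/s')|^{1/2}} .
\end{equation}
We assume throughout that
\begin{equation}
m\equiv\|a\|\le\tfrac14,\qquad [a]<\infty .
\end{equation}
The second condition holds if $a$ has a bounded derivative in $\ln|s|$. The fitted values of Ref.~\cite{NCC} are $0.02\le\alpha\le0.12$.

The input is the $pp$ profile $\sigma_1(b)$ at one reference energy $s_1$. In the BB model it is
\begin{equation}
\sigma_1(b)=\Big\langle 1-\prod_{j,k\in\{q,d\}}(1-\sigma_{jk})\Big\rangle ,
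\label{BB}
\end{equation}
where $\sigma_{jk}$ are the constituent collision probabilities and the average is over the constituent positions. Until the end of Section~\ref{s:method} we measure $s$ in units of $s_1$.

\begin{theorem}
\label{t1}
For every $\sigma_1\in[0,1)$ there is exactly one admissible $S$ with $\sigma(1)=\sigma_1$. At each real $s\neq0$, $\sigma(s)$ is an increasing function of $\sigma_1$.
\end{theorem}

Applied at each $b$, the theorem fixes both reactions at all energies. To describe the solution, let
\begin{equation}
Z=S^{-2}-1,\qquad Z_1=\frac{e^{-2i\alpha(1)\sigma_1}}{1-\sigma_1}-1 .
\end{equation}
For a bounded real function $\theta$ let
\begin{equation}
h_\theta(s)=\frac1\pi\int_{-\infty}^{\infty}\theta(s')\left[\frac1{s'-s}-\frac{s'}{1+s'^2}\right]ds' ,\qquad \im s>0.
\label{h}
\end{equation}

\begin{theorem}
\label{t2}
Let $E(s)=\exp[h_{-2a}(s)-h_{-2a}(1)]$. The function
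\begin{equation}
S_c(s,b)=\big[1+Z_1(b)\,E(s)\big]^{-1/2}
\label{closed}
\end{equation}
is analytic and satisfies $|S_c|\le1$. It equals the input ReBB amplitude at $s=1$. For $\sigma_1>0$ and $\im s\ge0$, $s\ne0$, the exact solution of Theorem~\ref{t1} obeys
\begin{equation}
\left|\ln\frac{Z(s,b)}{Z_1(b)E(s)}\right|\le\frac83m^3\,\big|\ln|s|\big|+Cm^2\big(m+[a]\big),
\label{err}
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

For constant shape parameters $E$ is a power. Indeed, $\im h_{-2a}=-2\alpha+\Delta\arg s$ with $\Delta$ as below. Restoring $s_1$, we obtain
\begin{equation}
\boxed{\;S_c(s,b)=\left[1+\Big(\frac{s}{s_1}\Big)^{\Delta}Z_1(b)\right]^{-1/2},\qquad \Delta=\frac2\pi(\alpha+\bar\alpha).\;}
\label{power}
\end{equation}
The bound (\ref{err}) is then of third order in $m$. For $\alpha=\bar\alpha=0.12$ the coefficient of its logarithm is $0.005$, while $\Delta=0.153$.

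\section{Solution method and results}
\label{s:method}

\subsection{Estimates for the dispersion integral}

The imaginary part of $h_\theta$ is the Poisson integral of $\theta$, so $|\im h_\theta|\le\|\theta\|$. Conversely, an analytic function with bounded imaginary part equals some $h_\theta$ plus a real constant. If $\theta$ is locally H\"older continuous on $\mathbb R\setminus\{0\}$, then $h_\theta$ is continuous up to that set, where $\im h_\theta=\theta$ (the Plemelj--Privalov theorem~\cite{Omnes}).

Differentiating Eq.~(\ref{h}) gives $|h_\theta'(s)|\le\|\theta\|/\im s$. Integrating along the imaginary axis and then along a circle, we find
\begin{equation}
|h_\theta(re^{i\eta})-h_\theta(i)|\le\|\theta\|\left(|\ln r|+\ln\frac2{\sin\eta}\right).
\label{rough}
\end{equation}

Now suppose $[\theta]<\infty$, and let $s=re^{i\eta}$ with $0<\eta\le1$. The substitution $s'=\pm re^x$ gives
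\begin{equation}
sh_\theta'(s)=\frac1{\pi}\int_{-\infty}^\infty\left[\frac{\theta(re^x)}{4\sinh^2\frac{x-i\eta}2}+\frac{\theta(-re^x)}{4\cosh^2\frac{x-i\eta}2}\right]dx .
\end{equation}
The moduli of the two denominators are at least $x^2+(0.95\eta)^2$ and $x^2+3$. The first kernel integrates to $-1$, so we may subtract $\theta(r)$ in the first term at the cost of $\|\theta\|/\pi$. We use $\int|x|^{1/2}(x^2+d^2)^{-1}dx=\pi\sqrt{2/d}$ and $1/\pi+1/\sqrt3<1$ to obtain
\begin{equation}
|sh_\theta'(s)|\le\|\theta\|+\tfrac32[\theta]\,\eta^{-1/2}.
\label{deriv}
\end{equation}
The same estimate holds near the negative axis, with $\pi-\eta$ in place of $\eta$.

Let $s,s'$ be real and of the same sign, with $\ell=|\ln(s/s')|\le1$. Join them by two arcs of angle $\ell$ and one radial segment. Then Eq.~(\ref{deriv}) gives
\begin{equation}
|h_\theta(s)-h_\theta(s')|\le\big(3\|\theta\|+\tfrac{15}2[\theta]\big)\,\ell^{1/2}.
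\label{holder}
\end{equation}
Joining $1$ to any $s\neq0$ with $\im s\ge0$ by two arcs and a segment of the imaginary axis gives
\begin{equation}
|h_\theta(s)-h_\theta(1)|\le\|\theta\|\,\big|\ln|s|\big|+C\big(\|\theta\|+[\theta]\big).
\label{global}
\end{equation}

\subsection{The ReBB condition in the variable $Z$}

The variable $Z$ is useful because its phase is almost independent of $\sigma$. Put $\phi=2a$. Equation~(\ref{law}) is equivalent to
\begin{equation}
Z=\frac{\sigma N^*}{1-\sigma},\qquad
N=\frac{e^{i\phi\sigma}-1+\sigma}{\sigma}=1+i\phi\int_0^1e^{i\phi\sigma\tau}d\tau .
\label{N}
\end{equation}
Let $\Phi(a,\sigma)=\arg N$. It is odd in $a$, so take $0\le\phi\le1/2$. We have $\re N\ge1-\phi^2/2$, and we claim that
\begin{equation}
\arctan\phi\le\Phi\le\phi .
\label{range}
\end{equation}
With $v=\phi\sigma$, the lower bound reads $\sin v-v+\phi(1-\cos v)\ge0$. This follows from $\phi\ge v$ and $\sin v\ge v\cos v$. The upper bound reads $(1-\sigma)\sin\phi\le\sin[(1-\sigma)\phi]$, which is the concavity of the sine. In particular $|\Phi-2a|\le\frac83|a|^3$.

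Next, $-\partial_\sigma N=\phi^2\int_0^1\tau e^{i\phi\sigma\tau}d\tau$ has modulus at most $\phi^2/2$. Its argument lies in $[0,\phi]$, as does that of $N$. Also $\partial_\phi N=ie^{i\phi\sigma}$. Taking imaginary parts of the logarithmic derivatives of $N$, we find
\begin{equation}
|\partial_\sigma\Phi|\le\frac{\phi^3}{2-\phi^2}\le\frac1{14},\qquad
|\partial_a\Phi|\le3,\qquad \partial_a\Phi=2+O(a^2).
\label{dPhi}
\end{equation}

On a ray with $|\arg Z|<\pi/2$, the modulus $|1+Z|$ increases strictly from $1$ to $\infty$. For $Z\ne0$, Eq.~(\ref{law}) is therefore equivalent to the pair of conditions
\begin{equation}
\sigma=1-\frac1{|1+Z|},\qquad \arg Z=-\Phi(a,\sigma).
\label{pair}
\end{equation}

\subsection{Uniqueness of the excitation function}

An admissible $S$ is the Poisson integral of its boundary values, which satisfy $|S|\le1$ and $|\arg S|\le1/4$. Hence $\re S>0$ and $|\arg S|\le1/4$ in the upper half-plane. So $\Omega=-\ln S$ is analytic with bounded imaginary part, and Eq.~(\ref{rough}) applies to it.

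Let $\delta=\Omega_A-\Omega_B$ be the difference of two admissible opacities, whose real parts are $x_A,x_B\ge0$. On the real axis $\im\Omega=-a(1-e^{-2\re\Omega})$, and so
\begin{equation}
\im\delta=-c\,\re\delta,\qquad c=2a\int_0^1e^{-2\tau x_A-2(1-\tau)x_B}\,d\tau .
\end{equation}
The function $\theta=-\arctan c$ is locally H\"older continuous, with $\|\theta\|\le1/2$. The function $H=\delta e^{-h_\theta}$ is real on $\mathbb R\setminus\{0\}$. By reflection it is analytic on $\mathbb C\setminus\{0\}$, with a Laurent series $\sum c_ns^n$.

Equation~(\ref{rough}), applied to both factors of $H$, gives
\begin{equation}
|H(re^{i\eta})|\le \mathrm{const}\left(1+|\ln r|+\ln\frac2{|\sin\eta|}\right)\left(\frac{\max(r,1/r)}{|\sin\eta|}\right)^{1/2}.
\end{equation}
The right-hand side is integrable in $\eta$. Cauchy's formula yields
\[
|c_n|\le\mathrm{const}\cdot r^{-n}(1+|\ln r|)\max(r,1/r)^{1/2}.
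\]
Letting $r\to\infty$ for $n\ge1$ and $r\to0$ for $n\le-1$, we find that only $c_0$ survives. Thus
\begin{equation}
\delta=c_0\,e^{h_\theta},\qquad c_0\in\mathbb R .
\end{equation}
Since $\re e^{h_\theta}>0$ on the real axis, either $\delta$ vanishes identically or $\re\delta$ has one strict sign at all real $s\neq0$. This proves the uniqueness and the monotonicity in Theorem~\ref{t1}.

The argument also shows the role of the low energy region. Suppose that two opacities are analytic, grow at most logarithmically and obey Eq.~(\ref{law}) only for $|s|>s_0$. Set $\theta=0$ for $|s|\le s_0$. The positive powers are still excluded, so $\delta=e^{h_\theta}(c_0+c_{-1}/s+\dots)$ for $|s|>s_0$. Only power corrections remain undetermined.

\subsection{Existence}

For $\sigma_1=0$ the solution is $S=1$. For $\sigma_1>0$, let $M=1+5[a]$ and consider the set
\begin{equation}
K=\{\theta:\ \|\theta\|\le\tfrac12,\ \ [\theta]\le M,\ \ \theta(1)=\arg Z_1\}.
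\end{equation}
It is nonempty and convex. By the Arzel\`a--Ascoli theorem it is compact for locally uniform convergence on $\mathbb R\setminus\{0\}$. For $\theta\in K$ define
\begin{equation}
Z_\theta=Z_1e^{h_\theta(s)-h_\theta(1)},\qquad
\sigma_\theta=1-\frac1{|1+Z_\theta|},\qquad
F\theta=-\Phi(a,\sigma_\theta).
\end{equation}
Then $\arg Z_\theta=\im h_\theta$, so $\re Z_\theta>0$.

We check that $F$ maps $K$ into itself. Equation~(\ref{range}) gives $\|F\theta\|\le1/2$. Since $\sigma_\theta(1)=\sigma_1$, we have $F\theta(1)=\arg Z_1$. For $\re Z\ge0$ one has $|1+Z|^2\ge2|Z|$, and therefore $|d\sigma|\le\frac12|d\ln Z|$. For $\ell\le1$, Eqs.~(\ref{holder}) and (\ref{dPhi}) now give
\begin{equation}
\frac{|F\theta(s)-F\theta(s')|}{\ell^{1/2}}\le3[a]+\frac1{28}\left(\frac32+\frac{15}2M\right)\le M .
\label{self}
\end{equation}
For $\ell>1$ this quotient is at most $1\le M$.

The map $F$ is continuous. If $\theta_n\to\theta$ in $K$, dominated convergence gives $h'_{\theta_n}\to h'_\theta$ in the open half-plane. The integrable bound (\ref{deriv}) then gives $h_{\theta_n}(s)-h_{\theta_n}(1)\to h_\theta(s)-h_\theta(1)$ for real $s\ne0$. The convergence of $F\theta_n$ is locally uniform by equicontinuity.

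By the Schauder--Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. At a fixed point of $F$, Eq.~(\ref{pair}) holds. The function $S=(1+Z_\theta)^{-1/2}$ is analytic and bounded by one, and it is locally H\"older continuous on the real axis by Eq.~(\ref{holder}). It is therefore admissible, which completes the proof of Theorem~\ref{t1}.

\subsection{The closed form and the dispersion relation}

By Eq.~(\ref{range}), $\arg(Z_1E)$ differs from $\im h_{-2a}$ by at most $\frac83m^3\le\frac1{24}$. Hence
\begin{equation}
|\arg(Z_1E)|\le\tfrac{13}{24}<\tfrac\pi2 .
\label{sector}
\end{equation}
It follows that $S_c$ is analytic and $|S_c|\le1$. It has the required value at $s=1$ because $E(1)=1$.

Let $\theta$ be the fixed point, and put $\chi=\theta+2a=2a-\Phi(a,\sigma)$. Then
\[
\ln\frac{Z}{Z_1E}=h_\chi(s)-h_\chi(1),\qquad \|\chi\|\le\tfrac83m^3 .
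\]
By Eq.~(\ref{dPhi}), $\partial_a\chi=O(m^2)$ and $\partial_\sigma\chi=O(m^3)$. The estimate leading to Eq.~(\ref{self}) therefore gives $[\chi]\le Cm^2(m+[a])$. Inserting these bounds in Eq.~(\ref{global}) proves Theorem~\ref{t2}.

The constants that define $K$, apart from $\theta(1)$, do not depend on $\sigma_1$. So Eq.~(\ref{global}) gives
\begin{equation}
\left|\ln\frac{Z(s,b)}{Z_1(b)}\right|\le\tfrac12\big|\ln|s|\big|+\mathrm{const},\qquad\text{uniformly in }b,
\label{uniform}
\end{equation}
both for the exact solution and for the closed form. We also have $|1-S|\le\min(2,|Z|/2)$, and $|Z_1|\le3\sigma_1$ when $\sigma_1\le1/2$. For $|s|\ge1$ this implies $|1-S|\le\mathrm{const}\,|s|^{1/2}\sigma_1(b)$, and for $|s|\le1$ the same holds with $|s|^{-1/2}$.

If the inelastic cross-section $\int d^2b\,\sigma_1$ is finite, $T(s,t)$ is thus analytic for $\im s>0$ at every $t\le0$, and $sT=O(|s|^{3/2})$ at infinity. Both amplitudes consequently satisfy the twice subtracted fixed-$t$ dispersion relation.

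\section{Discussion}
\label{s:disc}

In the remaining sections we use the closed form (\ref{power}), with constants $\alpha>0$ and $\bar\alpha\ge0$, except where the exact solution is mentioned. For $pp$ scattering we write
\begin{equation}
y=\Big(\frac s{s_1}\Big)^\Delta,\qquad Z=yZ_1=re^{-i\varphi},\qquad 1+Z=\frac{e^{-i\psi}}{1-\sigma}.
\end{equation}
Here $\varphi(b)\in[\arctan2\alpha,\,2\alpha]$ is independent of the energy, and $0\le\psi\le\varphi$. Taking imaginary parts gives
\begin{equation}
r(1-\sigma)\sin\varphi=\sin\psi .
\label{sine}
\end{equation}

\subsection{Saturation of the shadow profile}

Differentiation of Eq.~(\ref{power}) gives the evolution equations
\begin{equation}
\frac{\partial S}{\partial\ln s}=-\frac\Delta2S(1-S^2),\qquad
\frac{\partial\sigma}{\partial\ln s}=\Delta(1-\sigma)\big[1-(1-\sigma)\cos\psi\big].
\label{evol}
\end{equation}
From $|1+Z|\ge1+r\cos\varphi$ and Eq.~(\ref{sine}) we get $\sin\psi\le\sigma\tan\varphi$. Therefore
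\begin{equation}
\frac{\partial}{\partial\ln s}\ln\frac{\sigma}{1-\sigma}=\frac2\pi(\alpha+\bar\alpha)\big[1+O(\alpha^2)\big].
\label{logit}
\end{equation}
The saturation observed in Ref.~\cite{NCC} thus follows from the phase. The parameters that fill the dip also set the rate at which the proton becomes black.

Equation~(\ref{logit}) can be compared with the fitted radii, since their trends were obtained without imposing any relation to $\alpha$. With the normalization of Ref.~\cite{NCC}, the averaged single collision probabilities are
\begin{equation}
\langle\sigma_{jk}\rangle=\frac{2n_{jk}R_q^2}{W_{jk}}\,e^{-b^2/W_{jk}},\qquad n_{qq}=1,\quad n_{qd}=n_{dq}=2,\quad n_{dd}=4 .
\end{equation}
For a quark to diquark mass ratio of $1/2$, the widths are
\[
W_{qq}=2R_q^2+\tfrac85R_{qd}^2,\quad W_{qd}=R_q^2+R_d^2+R_{qd}^2,\quad W_{dd}=2R_d^2+\tfrac25R_{qd}^2 .
\]
The published trends, in fm and with $L=\ln(s/\mathrm{GeV}^2)$, are
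\[
R_q=0.15+0.017L,\quad R_d=0.59+0.019L,\quad R_{qd}=0.30+0.002L .
\]

For a rough estimate we neglect the correlations among the four collisions, so that $1-\sigma\approx\prod(1-\langle\sigma_{jk}\rangle)$. At 7~TeV the left-hand side of Eq.~(\ref{logit}) is then about $0.17$, $0.15$ and $0.16$ at $b=1$, $1.5$ and $2$~fm. The fitted value $\alpha=0.12\pm0.01$, with $\bar\alpha=\alpha$, predicts $0.153\pm0.013$. The two determinations are close across the edge of the proton. They differ in the nearly black center ($0.31$ at $0.5$~fm) and in the tail ($0.20$ at $2.5$~fm).

Some difference in the tail is unavoidable. When all $\sigma_{jk}\le1$, Eq.~(\ref{BB}) implies
\begin{equation}
\max_{j,k}\langle\sigma_{jk}\rangle\le\sigma\le\sum_{j,k}\langle\sigma_{jk}\rangle .
\label{sandwich}
\end{equation}
Hence $-\ln\sigma\sim b^2/W$ at large $b$, where $W=\max W_{jk}$. By Eq.~(\ref{uniform}), $W$ cannot depend on the energy in the exact solution. The extrapolations of Refs.~\cite{NCC,CS}, in which $W$ grows, are therefore not admissible amplitudes. A widening tail would require $\alpha$ to depend on $b$. Theorems~\ref{t1} and~\ref{t2} allow for this, since they hold at fixed $b$.

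The linear trends have a second defect. With the central values above, the head-on diquark collision probability $4R_q^2/R_d^2$ exceeds one beyond about 16~TeV. This problem cannot arise here, because the constituent probabilities are used only at $s_1$.

\subsection{Proton--proton and proton--antiproton profiles}

By Eqs.~(\ref{cross}) and (\ref{power}), $Z^{p\bar p}=re^{-i\bar\varphi}$ has the same modulus as $Z^{pp}$, with $\bar\varphi=\pi\Delta-\varphi$. We have $|1+Z|\ge(1+r)\cos(\varphi/2)$ and $r/(1+r)^3\le4/27$. Together with Eq.~(\ref{sector}), these give $\partial\sigma/\partial\cos\varphi=r/|1+Z|^3<1/6$. Therefore
\begin{equation}
|\sigma^{pp}(s,b)-\sigma^{p\bar p}(s,b)|\le\tfrac16\,|\cos\varphi-\cos\bar\varphi|
\end{equation}
at every $s$ and $b$.

The phases differ at first order in the shape parameters, whereas the shadows differ only at second order. For the illustrative values $\alpha=0.12$ and $\bar\alpha=0.18$, the shadows differ by less than $0.007$. This is the pattern found empirically in Ref.~\cite{CS}, where the radii are common to the two reactions although $\alpha\ne\bar\alpha$.

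\section{Extrapolation to future LHC energies and beyond}
\label{s:extra}

The total cross-section can be bounded without evaluating any integral of the profile. We start from
\[
\sigma_{tot}=2\int d^2b\,(1-\re S),\qquad \rho\,\sigma_{tot}=2\int d^2b\,\im S,
\]
where $\im S=\sqrt{1-\sigma}\,\sin(\psi/2)$. Equation~(\ref{sine}) gives
\begin{equation}
\frac{\partial(1-S)}{\partial\ln y}=\frac12ZS^3=\frac{\im S}{2\sin\varphi}\left[e^{-i(\varphi-\psi)}+e^{-i(\varphi-2\psi)}\right].
\end{equation}
Since $0\le\psi\le\varphi$, the real and imaginary parts of this equation imply
\begin{equation}
\cot\varphi\le\frac1{\im S}\frac{\partial(1-\re S)}{\partial\ln y}\le\frac1{\sin\varphi},\qquad
-\frac12\le\frac{\partial\ln\im S}{\partial\ln y}\le1 .
\end{equation}

We integrate the second inequality over $\ln y$, insert the result in the first, and integrate over $\ln y$ and $\vec b$. Put $c_-=\cot2\alpha$, $c_+=\sqrt{1+4\alpha^2}/(2\alpha)$, $\rho_1=\rho(s_1)$ and $X=\sigma_{tot}(s)/\sigma_{tot}(s_1)$. For every input profile,
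\begin{align}
2c_-(1-y^{-1/2})&\le\frac{X-1}{\rho_1}\le c_+(y-1), && s\ge s_1,\label{up}\\
c_-(1-y)&\le\frac{1-X}{\rho_1}\le2c_+(y^{-1/2}-1), && s\le s_1.\label{down}
\end{align}
For $\alpha=\bar\alpha\ll1$ and $s\to s_1$ these reduce to the derivative dispersion relation $\rho\simeq\frac\pi2\,d\ln\sigma_{tot}/d\ln s$~\cite{BKS}. Unlike that local relation, they hold over any finite energy interval.

Table~\ref{tab} uses only the values $\alpha=0.12$ and $\rho_1=0.10$ from the 7~TeV dip region fit of Ref.~\cite{NCC}, together with two choices of $\bar\alpha$. Every measured ratio lies within one standard deviation of both intervals. These data therefore do not discriminate between the two choices.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|c|}\hline
$\sqrt s$ [TeV] & $\bar\alpha=0.12$ & $\bar\alpha=0.18$ & TOTEM~\cite{TOTEM} & ATLAS~\cite{ATLAS}\\ \hline\hline
2.76 & 0.869--0.899 & 0.833--0.878 & $0.864\pm0.040$ & \\ \hline
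8 & 1.016--1.018 & 1.020--1.023 & $1.038\pm0.040$ & $1.008\pm0.017$\\ \hline
13 & 1.073--1.090 & 1.091--1.115 & $1.129\pm0.045$ & $1.098\pm0.019$\\ \hline
13.6 & 1.078--1.097 & 1.097--1.124 & & \\ \hline
28 & 1.156--1.227 & 1.190--1.300 & & \\ \hline
\end{tabular}
\caption{Bounds (\ref{up}) and (\ref{down}) on $\sigma_{tot}(s)/\sigma_{tot}(7~\mathrm{TeV})$ for central input values. The 10\% uncertainty of $\rho_1$ is not included, and it rescales $X-1$ by the same fraction. Experimental errors are combined as if they were uncorrelated.}
\label{tab}
\end{table}

At asymptotic energies the growth is controlled by the tail of the input profile, through the mechanism familiar from the work of Heisenberg and of Cheng and Wu~\cite{HCW}. Let $\sigma_1(b)\in(0,1)$ be continuous, with $-\ln\sigma_1\sim(b/b_0)^n$ for some $n\ge1$. Define $R=b_0(\ln y)^{1/n}$.

At $b=\beta R$, the modulus $y|Z_1|$ tends to infinity for $\beta<1$ and to zero for $\beta>1$. For $\beta\ge2$ and large $y$ we have $-\ln\sigma_1\ge\frac34\beta^n\ln y$, and hence $|1-S|\le\mathrm{const}\cdot y^{-\beta/4}$. Dominated convergence gives
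\begin{equation}
\frac{1}{R^2}\,T\Big(s,-\frac{\kappa^2}{R^2}\Big)\longrightarrow2\pi i\,\frac{J_1(\kappa)}\kappa ,
\end{equation}
locally uniformly in complex $\kappa^2$. The derivatives converge as well, so the first minimum of $|T|^2$ tends to the first zero $j_{1,1}$ of $J_1$. Applying dominated convergence also to $\sigma_{el}=\int d^2b\,|1-S|^2$, we obtain
\begin{equation}
\sigma_{tot}\sim2\pi b_0^2(\Delta\ln s)^{2/n},\quad
\frac{\sigma_{el}}{\sigma_{tot}}\to\frac12,\quad \rho\to0,\quad
|t_{dip}|\,\sigma_{tot}\to2\pi j_{1,1}^2 .
\end{equation}
The last limit is the black disk value, $35.9$~mb\,GeV$^2$. The nearly constant value of about $49$~mb\,GeV$^2$ found in Ref.~\cite{NCC} is thus a finite energy feature in the present model.

The Gaussian BB profile has $n=2$ and $b_0^2=W$, so that $\sigma_{tot}\sim4W(\alpha+\bar\alpha)\ln s$. An exponential tail, $n=1$, gives growth as $\ln^2s$.

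The L\'evy profile of Ref.~\cite{Levy}, with index $\alpha_L<2$, behaves differently. Its single collision terms are stable densities, which fall as $b^{-2-\alpha_L}$. If the elementary probabilities do not exceed one, Eq.~(\ref{sandwich}) shows that $\sigma_1$ has the same tail. The multiple collision integrals, which were left open in that work, are not needed for this conclusion.

In the sector (\ref{sector}), $1-\re S$ is bounded above and below by constant multiples of $\min(1,|Z|)$. Up to such constants,
\begin{equation}
\sigma_{tot}\asymp\int d^2b\,\min\big(1,\,y\,(b_0/b)^{2+\alpha_L}\big)\asymp s^{2\Delta/(2+\alpha_L)} ,
\end{equation}
where $b_0$ is any fixed length. This exceeds the Froissart--Martin bound $\sigma_{tot}=O(\ln^2s)$~\cite{FM}. A L\'evy profile must therefore be cut off at large $b$ before it is evolved to asymptotic energies.

\section{Summary and conclusions}

The ReBB amplitude has been extended so that analyticity and crossing hold together with unitarity at all energies. For given shape parameters the extension exists and is unique. A fit of the radii at one energy therefore replaces the six parameters that previously described their energy dependence. The closed form (\ref{closed}) retains that fit exactly and approximates the exact solution with the error bound (\ref{err}).

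For constant shape parameters the closed form predicts logistic saturation at the rate $2(\alpha+\bar\alpha)/\pi$ and nearly equal $pp$ and $p\bar p$ shadows. It also gives bounds on $\sigma_{tot}$ that agree with the LHC measurements.

These results rest on the ReBB phase condition and on analyticity at fixed $b$ in high energy kinematics. Neither assumption is derived from QCD, and $\alpha(s)$ and $\bar\alpha(s)$ remain inputs. We have not compared the evolved differential cross-section with data away from the reference energy. In particular, we do not claim a statistically acceptable description of the 13~TeV dip. That comparison requires one Fourier--Bessel transform of Eq.~(\ref{power}) and is the natural next test.

\end{document}
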